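\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BG}{{\mathbb{G}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\MD}{\CM_{\mathrm{Dol}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\spm}{\mathrm{sp}}
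\newcommand{\pr}{\mathrm{pr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Compact models for $\SL_n$-Hitchin moduli spaces]{On compact hyper-K\"ahler models for $\SL_n$-Hitchin moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cataldo, Maulik, and Shen asked whether the cohomology of the $\SL_n$-Hitchin moduli space is a quotient of the cohomology of a compact irreducible hyper-K\"ahler manifold. We give negative answers to the geometric forms of this question in every rank $n\geq 2$ and genus $g \geq 2$, with no assumption on the deformation type. For any curve, a conical degeneration of a manifold with $b_2\geq 7$ never has a surjective specialization map. For a very general curve there is no surjection of Hodge structures, from a manifold of any dimension or from a limit of such manifolds. For such a curve, the cohomology lies in the tensor category generated by all hyper-K\"ahler manifolds exactly when $g=2$ and $n\in\{2,3,4,5,6,8,10,12\}$.

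We also exclude abstract surjections of algebras for all known deformation types, and show that they exist for primitive symplectic orbifolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties in this paper are complex. A \emph{hyper-K\"ahler manifold} is always compact and irreducible.

Fix a nonsingular projective curve $C$ of genus $g\geq 2$, an integer $n \geq 2$, and a line bundle $L$ of degree prime to $n$. Let $\MD$ be the moduli space of stable trace-free Higgs bundles of rank $n$ and determinant $L$.

The first proof of the $P=W$ conjecture \cite{dCHM} in arbitrary rank, for genus $2$ and $\GL_n$, came from compact geometry \cite{dCMS1}. Following Donagi--Ein--Lazarsfeld \cite{DEL}, one degenerates a moduli space of sheaves on an abelian surface to the Hitchin moduli space. The specialization map on cohomology is surjective, so the symmetries of the compact space can be brought to bear on the Hitchin system. In their work on $\SL_n$, de Cataldo, Maulik, and Shen asked whether $\MD$ has a compact model of this kind.

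\begin{question}[{\cite[Question 4.1]{dCMS2}}]\label{Q}
Is the graded algebra $H^*(\MD,\BQ)$ a quotient of $H^*(M,\BQ)$ for some hyper-K\"ahler manifold $M$?
\end{question}

They proved that for $g=n=2$ the manifold $M$ cannot be a sixfold of one of the three known deformation types. The $P=W$ conjecture has since been established by other methods, for $\GL_n$ in \cite{MS2, HMMS} and for $\SL_n$ of composite rank in \cite{OA, Su}. We know of no further progress on Question \ref{Q}. The difficulty is that hyper-K\"ahler manifolds are not classified, so one cannot go through their cohomology rings case by case.

In this paper we find two obstructions which do not depend on a classification. We call a degeneration \emph{conical} if it is symplectic and equivariant for an extension of the scaling action on Higgs fields; see Section \ref{sec1.3}. The degenerations of \cite{DEL, dCMS1, dCMS2}, which come from deformation to the normal cone, are conical.

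\begin{thm}\label{thm0.2}
Let $M$ be a hyper-K\"ahler manifold.
\begin{enumerate}
\item[(a)] Let $C$ be any curve, and assume $b_2(M)\geq 7$. The specialization map $H^*(M,\BQ)\to H^*(\MD,\BQ)$ of a conical degeneration is never surjective.
\item[(b)] Let $C$ be very general. Whatever the dimension and the Betti numbers of $M$, there is no surjective morphism of Hodge structures $H^*(M,\BQ)\to H^*(\MD,\BQ)$. The same is true if $H^*(M,\BQ)$ is replaced by the limit mixed Hodge structure of a projective degeneration of hyper-K\"ahler manifolds.
\end{enumerate}
\end{thm}

Part (b) applies to the specialization map of any projective degeneration, conical or not, and to maps induced by algebraic correspondences. One may still hope to recover $H^*(\MD,\BQ)$ from several hyper-K\"ahler manifolds together. This is possible in exactly eight cases.

\begin{thm}\label{thm0.3}
Let $C$ be very general. The Hodge structure $H^*(\MD,\BQ)$ lies in the Tannakian category generated by the cohomology of all hyper-K\"ahler manifolds and their limit mixed Hodge structures if and only if
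\[
g=2\quad\text{and}\quad n\in\{2,3,4,5,6,8,10,12\}.
\]
\end{thm}

Sharper statements are given in Section \ref{sec1.4}. We indicate where the two obstructions come from.

The first rests on a general property of conical degenerations, Theorem \ref{thm2.2}: a large orthogonal subalgebra of the Looijenga--Lunts--Verbitsky algebra of $M$ preserves the kernel of the specialization map. If $b_2(M)\geq 7$ and the map is surjective, then $\so_5$ acts on $H^*(\MD,\BC)$. This action commutes with the group $\Gamma=\mathrm{Pic}^0(C)[n]$, and so every $\Gamma$-isotypic component of odd degree has dimension divisible by $4$. But there are two such components of dimensions $2g$ and $2g-2$.

The second is a bound on Mumford--Tate groups. A polarizable Hodge structure built from one hyper-K\"ahler manifold has real rank at most $2$, while $H^*(\MD,\BQ)$ has real rank at least $g+2$ for very general $C$.

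Section \ref{sec4} concerns surjections of abstract algebras. We show that none exists when $M$ is of known deformation type, in any dimension and for any $(g,n)$, and that for arbitrary $M$ none is compatible with the mapping class group. We do not settle Question \ref{Q} in its literal form: an abstract surjection from a manifold of unknown type is not excluded. Proposition \ref{prop4.4} shows that this remaining case is of a different nature, since such surjections do exist once $M$ is allowed to be a primitive symplectic orbifold.

\section{Hitchin moduli spaces and their degenerations}\label{sec1}

For rational mixed Hodge structures $V_1,\dots,V_k$, we write $\langle V_1,\dots,V_k\rangle$ for the category which they generate under direct sums, tensor products, duals, and subquotients.

\subsection{The moduli space}\label{sec1.1}
The variety $\MD$ is nonsingular, quasi-projective, and symplectic. The Hitchin map $\pi:\MD\to\Lambda$ is proper with equidimensional fibers. The action of $\BC^*$ scaling the Higgs field is \emph{semiprojective}: the fixed locus is projective and every orbit has a limit as $\lambda\to 0$. Consequently $H^k(\MD,\BQ)$ is a polarizable pure Hodge structure of weight $k$.

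The group $\Gamma=\mathrm{Pic}^0(C)[n]$ acts by tensor product. It preserves the symplectic form and the fibers of $\pi$, and commutes with $\BC^*$. A subscript $\kappa$ denotes the isotypic component for a character $\kappa$ of $\Gamma$. The \emph{variant cohomology} is the sum of the components with $\kappa\neq1$.

By Markman \cite{Markman}, the invariant part $H^*(\MD,\BQ)^\Gamma$ is generated by the K\"unneth components of the characteristic classes of the universal projective bundle. Hence it lies in $\langle H^1(C,\BQ)\rangle$, and in low degrees
\begin{equation}\label{low}
H^1(\MD,\BQ)^\Gamma=0,\quad H^2(\MD,\BQ)^\Gamma\simeq\BQ(-1),\quad H^3(\MD,\BQ)^\Gamma\simeq H^1(C,\BQ)(-1).
\end{equation}
The generators of degrees $2$ and $3$ are independent because they are so on the moduli space of stable bundles \cite{NR1}.

\subsection{The variant cohomology}
Let $\gamma\in\Gamma$ have order $m$, and set $r=n/m$. It defines a cyclic \'etale cover $\rho:C_\gamma\to C$ with Galois group $G\simeq\BZ/m$, and a character $\kappa_\gamma$ of $\Gamma$ through the Weil pairing. The fixed locus $\MD^\gamma$ has codimension $2d_\gamma$, where $d_\gamma=n(n-r)(g-1)$.

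The following form of the Hausel--Thaddeus conjecture \cite{HT} is due to Groechenig--Wyss--Ziegler \cite{GWZ} for Hodge numbers. The isomorphism was constructed by Maulik--Shen \cite{MS1} and lifted to motives by Hoskins--Pepin Lehalleur \cite{HPL}.

\begin{thm}\label{thm1.1}
Let $E=\BQ(\zeta_n)$. There are isomorphisms of Hodge structures with coefficients in $E$,
\[
H^k(\MD,E)_{\kappa_\gamma}\simeq H^{k-2d_\gamma}(\MD^\gamma,E)_{\kappa_\gamma}(-d_\gamma).
\]
\end{thm}

Let $W_\gamma\subset H^1(C_\gamma,\BQ)$ be the part on which $G$ acts through faithful characters, so that $W_1=H^1(C,\BQ)$. Put
\[
W=\bigoplus_{\gamma\in\Gamma}W_\gamma,\qquad k_0=2n(n-n/p)(g-1)+1,
\]
where $p$ is the least prime factor of $n$. Note that $k_0$ is odd and $k_0\geq5$.

\begin{prop}\label{prop1.2}
\leavevmode
\begin{enumerate}
\item[(a)] The variant cohomology vanishes in degrees less than $k_0$. For each of the $p^{2g}-1$ characters $\kappa$ of order $p$ we have $\dim H^{k_0}(\MD,\BC)_\kappa=2g-2$.
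\item[(b)] A Tate twist of each $W_\gamma$ embeds in a sum of copies of $H^*(\MD,\BQ)$, and $\langle H^*(\MD,\BQ)\rangle=\langle W\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
We unwind the right-hand side of Theorem \ref{thm1.1} for $\gamma\neq1$, as in \cite{MS1}. Write $\kappa=\kappa_\gamma$. Let $J'=\mathrm{Pic}^0(C_\gamma)$, and let $P\subset J'$ be the identity component of the kernel of the norm map. Let $Y$ be the moduli space of stable Higgs bundles $(\CE,\theta)$ of rank $r$ on $C_\gamma$ with $\det\rho_*\CE\simeq L$ and $\mathrm{trace}(\rho_*\theta)=0$. The determinant maps $Y$ onto a fiber $Q$ of the norm map. We use the following facts from \cite{NR2} and \cite[Section 7]{HT}. The functor $\rho_*$ identifies $Y/G$ with $\MD^\gamma$ compatibly with $\Gamma$. The variety $Q$ is a disjoint union of $m$ torsors under $P$, and each of the commuting groups $G$ and $\Gamma/\ker\kappa$ permutes them simply transitively.

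Let $Y_1$ be the preimage of one component of $Q$. Fix a point of this component, and let $\CM'$ be the moduli space of stable trace-free Higgs bundles of rank $r$ on $C_\gamma$ with this determinant. Tensoring with line bundles and adding scalar Higgs fields exhibits $Y_1$ as the product of $(\CM'\times P)/P[r]$ and a vector space. Thus $\MD^\gamma\simeq Y_1$ is connected, and
\[
H^*(Y_1)=H^*(\CM')^{P[r]}\otimes H^*(P).
\]
The stabilizer $\ker\kappa$ of $Y_1$ consists of those $\xi\in\mathrm{Pic}^0(C)$ with $\rho^*\xi^{r}\in P$; taking norms shows that this condition forces $\xi\in\Gamma$. Such a $\rho^*\xi$ is the product of an element of $J'[r]$ and an element of $P$. Every element of $J'[r]$ arises in this way, because $\rho^*\mathrm{Pic}^0(C)$ and $P$ generate $J'$. Therefore
\begin{equation}\label{Yk}
H^*(Y,E)_\kappa\simeq H^*(Y_1,E)^{\ker\kappa}=H^*(\CM',E)^{J'[r]}\otimes H^*(P,E).
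\end{equation}

By Markman's theorem for $C_\gamma$, the rational Hodge structure underlying (\ref{Yk}) lies in $\langle H^1(C_\gamma,\BQ)\rangle\subset\langle W\rangle$. In degree one, (\ref{Yk}) gives
\[
H^1(Y,E)_\kappa=H^1(Q,E)_\kappa=H^0(Q,E)_\kappa\otimes H^1(P,E).
\]
The group $G$ acts on the line $H^0(Q,E)_\kappa$ through a faithful character. Taking $G$-invariants, we find that $H^1(\MD^\gamma,E)_\kappa$ is an eigenspace of $G$ on $W_\gamma\otimes E$. It has dimension $2g-2$ over $E$, and as a rational Hodge structure it is a sum of copies of $W_\gamma$. Finally $H^0(\MD^\gamma,E)_\kappa=0$ by connectedness.

Both assertions now follow from Theorem \ref{thm1.1} and Section \ref{sec1.1}, since among $\gamma \neq 1$ the number $d_\gamma$ is smallest when $m=p$.
\end{proof}

\subsection{Conical degenerations}\label{sec1.3}
A function, form, or cohomology class $f$ has \emph{weight} $w$ for a $\BC^*$-action if $\lambda^*f=\lambda^wf$. Let $X$ be a nonsingular semiprojective variety and $M$ a hyper-K\"ahler manifold. A \emph{conical degeneration} of $M$ to $X$ is a quasi-projective variety $\CX$ with a $\BC^*$-action, together with
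\begin{enumerate}
\item[(i)] a smooth morphism $t:\CX\to\BA^1$ of weight $-1$, with $t^{-1}(1)=M$ and with $t^{-1}(0)=X$ as $\BC^*$-varieties;
\item[(ii)] a relative symplectic form $\omega$ of weight $1$.
\end{enumerate}
Then $\CX\smallsetminus X=M\times\BC^*$, and there $\omega=t^{-1}\sigma$ for a symplectic form $\sigma$ on $M$. The basic example is the deformation of a K3 surface to the normal cone $T^*C$ of a curve.

Choose a nonsingular projective equivariant compactification $\overline\CX$ on which $t$ extends to a morphism to $\BP^1$. The restriction $H^*(\overline\CX,\BQ)\to H^*(M,\BQ)$ is surjective by the global invariant cycle theorem \cite{De1}. A class which vanishes on $M$ vanishes on $X$, since every cycle on $X$ moves to the nearby fibers. The \emph{specialization map} is the resulting morphism of algebras and of Hodge structures
\[
\spm:H^*(M,\BQ)\to H^*(X,\BQ),\qquad \spm(\bar x|_M)=\bar x|_X\quad\text{for }\bar x\in H^*(\overline\CX,\BQ).
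\]

\subsection{Main results}\label{sec1.4}
We say that a mixed Hodge structure is of \emph{hyper-K\"ahler origin} if it is the total cohomology of a hyper-K\"ahler manifold, or the limit of the total cohomology in a smooth projective family of hyper-K\"ahler manifolds over a punctured disk.

\begin{thm}\label{thm1.3}
\leavevmode
\begin{enumerate}
\item[(a)] Consider a conical degeneration of $M$ to $\MD$ with $b_2(M)\geq7$. If $g$ is odd, $\spm$ is not surjective in degree $3$. If $g$ is even, it is not surjective in degree $k_0$.
\item[(b)] If $C$ is very general and $H$ is of hyper-K\"ahler origin, then $H^*(\MD,\BQ)\notin\langle H\rangle$.
\item[(c)] If $C$ is very general and $H^*(\MD,\BQ)\in\langle H_1,\dots,H_k\rangle$ with all $H_i$ of hyper-K\"ahler origin, then $g=2$ and $\varphi(n)\leq4$. Conversely, if $g=2$ and $\varphi(n)\leq4$, then such $H_i$ exist for every $C$, and one may use generalized Kummer fourfolds.
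\end{enumerate}
\end{thm}

Here $\varphi$ is Euler's function. Theorems \ref{thm0.2} and \ref{thm0.3} follow at once. The proof of Theorem \ref{thm1.3} is given in Section \ref{sec3}.

\section{Two criteria for hyper-K\"ahler manifolds}\label{sec2}

This section does not involve Higgs bundles.

\subsection{The LLV algebra}
Let $M$ be a hyper-K\"ahler manifold with symplectic form $\sigma$. Its Beauville--Bogomolov form $q$ has signature $(3,b_2(M)-3)$, and we identify $\so(H^2,q)$ with $\wedge^2H^2$. By Looijenga--Lunts \cite{LL} and Verbitsky \cite{V1}, the Lie algebra generated by the Lefschetz operators and their duals contains $\so(H^2(M,\BQ),q)$. This subalgebra acts on $H^*(M,\BQ)$ by derivations of degree zero, extending the standard action on $H^2$. We need two of its properties; see \cite{Fujiki, LL, V1} and also \cite{GKLR, Taelman}.
\begin{enumerate}
\item[(L1)] The operator $h$ which acts on $H^{a,b}(M)$ as $(a-b)/2$ is a multiple of $\sigma\wedge\bar\sigma$.
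\item[(L2)] For $x\in H^1(M,\Omega^1_M)$, contraction with $\sigma^{-1}(x)\in H^1(M,T_M)$ acts on $\bigoplus H^b(M,\Omega_M^a)$ as a nonzero multiple of $\bar\sigma\wedge x$.
\end{enumerate}

\subsection{Weights on Hodge cohomology}
The following lemma is a standard consequence of the Bia\l ynicki-Birula decomposition \cite{BB}; the method is that of Teleman \cite{Teleman}. In this section a numerical subscript denotes a weight space.

\begin{lem}\label{lem2.1}
Let $X$ be nonsingular and semiprojective. Then $H^b(X,\Omega_X^a)_w=0$ for $w<0$, and the natural map
\[
\mathrm{Gr}_F^aH^{a+b}(X,\BC)\to H^b(X,\Omega_X^a)_0
\]
is an isomorphism.
\end{lem}

\begin{proof}
For a component $Z$ of the fixed locus write $T_X|_Z=T_Z\oplus N_+\oplus N_-$, with $N_+$ attracting and $N_-$ repelling. The attracting set of $Z$ is a nonsingular affine bundle over $Z$ of codimension $c_Z=\mathrm{rank}\,N_-$. These sets are the successive differences of a filtration of $X$ by open subsets.

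The local cohomology sheaf of $\Omega_X^a$ along such a stratum is concentrated in degree $c_Z$. It has an exhaustive filtration with graded pieces $\Omega_X^a\otimes\det\CN\otimes\mathrm{Sym}^j\CN$, where $\CN$ is the normal bundle. After pushing forward to $Z$, each weight space has a finite filtration whose associated graded is the corresponding weight space of
\[
\wedge^a(T_X^*|_Z)\otimes\det N_-\otimes\mathrm{Sym}\,N_-\otimes\mathrm{Sym}\,N_+^*.
\]
Both $N_-$ and $N_+^*$ have positive weights. So no negative weight occurs, and the part of weight zero is $\Omega_Z^{a-c_Z}$. This proves the vanishing, and it gives
\[
\dim H^b(X,\Omega_X^a)_0\leq\sum_Zh^{a-c_Z,\,b-c_Z}(Z)=\dim\mathrm{Gr}_F^aH^{a+b}(X,\BC).
\]
The equality holds because $H^k(X)\simeq\bigoplus_ZH^{k-2c_Z}(Z)(-c_Z)$.

The weight zero part of the Hodge--de Rham spectral sequence of $X$ converges to $H^*(X,\BC)$. Hence all these inequalities are equalities and this part degenerates. The filtration which it induces contains Deligne's filtration $F$, and the two have graded pieces of the same dimensions. So they coincide.
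\end{proof}

\subsection{The first criterion}

\begin{thm}\label{thm2.2}
Consider a conical degeneration of $M$ to $X$, and let $K\subset H^*(M,\BR)$ be the kernel of $\spm$. Then $\sigma\in K_\BC$. If $T\subset K\cap H^2(M,\BR)$ is a nondegenerate subspace containing $\mathrm{Re}\,\sigma$ and $\mathrm{Im}\,\sigma$, then $K$ is stable under $\so(T)$.

Moreover, for $x\in T\cap H^{1,1}(M)$, the operator induced by $\bar\sigma\wedge x$ on
\[
\mathrm{Im}(\spm)_\BC\subset H^*(X,\BC)=\bigoplus_{a,b}H^b(X,\Omega_X^a)_0
\]
is contraction with a class in $H^1(X,T_X)_0$.
\end{thm}

\begin{proof}
Consider the $\BC[t]$-algebra
\[
\CH=\bigoplus_{a,b}H^b(\CX,\Omega^a_{\CX/\BA^1}),
\]
which is graded by weights. Write $\CH(X)$ and $\CH(M)$ for the Hodge cohomology of the two fibers. Multiplication by $t$ gives long exact sequences
\begin{equation}\label{les}
\cdots\to\CH(X)_w\to\CH_{w+1}\xrightarrow{\ t\ }\CH_w\to\CH(X)_w\to\cdots.
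\end{equation}
By Lemma \ref{lem2.1}, all the maps $\CH_0\to\CH_{-1}\to\CH_{-2}\to\cdots$ are isomorphisms. Their direct limit is the weight zero part of $\CH[t^{-1}]=\CH(M)[t^{\pm1}]$. So restriction to $M$ is an isomorphism
\[
\CH_0\xrightarrow{\ \simeq\ }\CH(M)=H^*(M,\BC).
\]

Under this isomorphism $\spm$ becomes the restriction $\CH_0\to\CH(X)_0$. Indeed, a class in $H^{a,b}(M)$ lifts to a class in $H^b(\overline\CX,\Omega^a_{\overline\CX})$, which is $\BC^*$-invariant. Its image in $\CH$ is the corresponding element of $\CH_0$, and by Lemma \ref{lem2.1} its image in $\CH(X)_0$ is the specialization. We conclude from (\ref{les}) that
\begin{equation}\label{kernel}
K_\BC=t\,\CH_1.
\end{equation}
In particular $\sigma=t\omega$ lies in $K_\BC$.

Let $x\in T\cap H^{1,1}(M)$. By (\ref{kernel}) we can write $x=tx'$ with $x'\in H^1(\CX,\Omega^1_{\CX/\BA^1})_1$. Since $\omega$ also has weight $1$, the class
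\[
v=\omega^{-1}(x')\in H^1(\CX,T_{\CX/\BA^1})
\]
has weight $0$, and it restricts to $\sigma^{-1}(x)$ on $M$. Contraction with $v$ is a $\BC[t]$-linear operator on $\CH$ which preserves weights. Hence it preserves $t\CH_1$, and on the quotient $\CH_0/t\CH_1\subset\CH(X)_0$ it acts as contraction with $v|_X$. By (L2), it acts on $\CH_0$ as a nonzero multiple of $\bar\sigma\wedge x$.

Since $K$ is real, $K_\BC$ is also stable under $\sigma\wedge x$. The elements $\sigma\wedge x$ and $\bar\sigma\wedge x$, together with $h$, generate $\so(T)_\BC$; and $h$ preserves $K_\BC$ because $\spm$ is a morphism of Hodge structures.
\end{proof}

The odd Betti numbers of a hyper-K\"ahler manifold are divisible by $4$; see \cite{Fujiki}. Our first criterion is an equivariant version of this fact for the special fiber.

\begin{prop}\label{prop2.3}
Consider a conical degeneration of $M$ to $X$ with $b_2(M)\geq b_2(X)+6$. Let a finite abelian group $\Gamma$ act on $X$, commuting with $\BC^*$ and acting trivially on $H^1(X,T_X)$. If $\spm$ is surjective in an odd degree $k$, then $\dim H^k(X,\BC)_\kappa$ is divisible by $4$ for every character $\kappa$ of $\Gamma$.
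\end{prop}

Note that $\Gamma$ is not assumed to act on $M$.

\begin{proof}
The space $H^{1,1}(M,\BR)$ contains a negative definite subspace of dimension $b_2(M)-3$. It meets $K$ in dimension at least $b_2(M)-3-b_2(X)\geq3$. So Theorem \ref{thm2.2} applies to a subspace $T$ of signature $(2,3)$, and $\so(T)_\BC\simeq\so_5$ acts on $H^k(X,\BC)$.

The operators $\bar\sigma\wedge x$ act by contraction with $\Gamma$-invariant classes, so they commute with $\Gamma$. So do their complex conjugates, and together these generate $\so_5$. Hence $H^k(X,\BC)_\kappa$ is an $\so_5$-module.

Write its weights as $(\mu_1,\mu_2)$, with $\mu_1$ the eigenvalue of $h$. Since $k$ is odd, (L1) gives $\mu_1\in\frac12+\BZ$, and therefore also $\mu_2\in\frac12+\BZ$. The four weights $(\pm\mu_1,\pm\mu_2)$ are distinct, and they have the same multiplicity because they are conjugate under the Weyl group.
\end{proof}

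\subsection{The second criterion}
Let $V$ be a direct sum of polarizable pure Hodge structures. Its Mumford--Tate group $\MT(V)$ is reductive, and we define the \emph{real rank} of $V$ to be the real rank of the derived group.

The relation between Mumford--Tate groups and the LLV algebra is well known; see \cite[Proposition 2.38]{GKLR}, and \cite{Soldatenkov} for limits. For projective manifolds it gives part (a) below directly. The non-projective case needs an additional argument, since $q$ then allows real rank $3$.

\begin{prop}\label{prop2.4}
Let $H,H_1,\dots,H_k$ be of hyper-K\"ahler origin.
\begin{enumerate}
\item[(a)] If $V\in\langle H\rangle$, then $V$ has real rank at most $2$.
\item[(b)] If $V\in\langle H_1,\dots,H_k\rangle$, then every $\BQ$-simple subalgebra of $\mathrm{Lie}\,\MT(V)$ has real rank at most $2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The group $\MT(V)$ is a quotient of $\MT(H)$. Assume first that $H=H^*(M,\BQ)$. By (L1), $\MT(H)$ is contained in the image of $\BG_m\times\mathrm{Spin}(H^2,q)$, where $\BG_m$ acts through the grading. Hence it acts on $H^2$ with finite kernel. Let $c\in\MT(H)(\BR)$ be the Weil operator. Its square is central, and its $(-1)$-eigenspace on $H^2(M,\BC)$ is $H^{2,0}\oplus H^{0,2}$, of dimension $2$.

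Since $V$ is polarizable, conjugation by $c$ is a Cartan involution of the derived group of $\MT(V)_\BR$. So it acts by inversion on a torus $A$ whose dimension is the real rank of $V$. Choose $y\in\mathrm{Lie}\,A_\BC$ tangent to no proper subtorus, and lift it to $\tilde y\in\mathrm{Lie}\,\MT(H)_\BC$. Replacing $\tilde y$ by the semisimple part of $(\tilde y-c\tilde yc^{-1})/2$, we may assume that $\tilde y$ is semisimple and that $c\tilde yc^{-1}=-\tilde y$. The smallest algebraic subgroup $\tilde A$ tangent to $\tilde y$ is a torus which maps onto $A_\BC$, and $c$ acts on it by inversion.

Thus $c$ exchanges the weight spaces of $\tilde A$ on $H^2(M,\BC)$ with weights $\mu$ and $-\mu$. Every pair $\pm\mu\neq0$ which occurs contributes to the $(-1)$-eigenspace of $c$, so there are at most two pairs. As $\tilde A$ acts with finite kernel, we get $\dim A\leq\dim\tilde A\leq2$.

Now let $H$ be a limit, and let $\eta$ be a relatively ample class. We may assume that the monodromy is unipotent. The images of $\BG_m\times\mathrm{Spin}(\eta^\perp,q)$ form a local system of reductive groups acting on the cohomology of the fibers. By (L1), their invariants in any tensor construction form a subvariation of type $(0,0)$. These invariants are therefore Hodge classes in the limit. A reductive group is the stabilizer of its invariant tensors \cite[Proposition 3.1]{De3}, so $\MT(H)$ lies in the image of $\BG_m\times\mathrm{Spin}(\eta^\perp,q)$. By Levi's theorem, the derived algebra of $\mathrm{Lie}\,\MT(V)$ embeds in $\so(\eta^\perp,q)$. The latter has real rank at most $2$, since $\eta^\perp$ has signature $(2,b_2-3)$.

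(b) A $\BQ$-simple subalgebra embeds in a $\BQ$-simple factor $\mathfrak s$ of $\mathrm{Lie}\,\MT(V)$, so it suffices to bound the real rank of $\mathfrak s$. The group $\MT(\bigoplus H_i)$ surjects onto the adjoint group $S$ of $\mathfrak s$. Let $N_i$ be the kernel of its projection to $\MT(H_i)$. The image of $N_i$ in $S$ is normal, so it is trivial or all of $S$. The iterated commutator of $N_1,\dots,N_k$ lies in $\bigcap N_i=1$, and $S$ is perfect. Hence some $N_i$ has trivial image. Then $\mathfrak s$ is a polarizable Hodge structure in $\langle H_i\rangle$ with Mumford--Tate group $S$, and (a) applies.
\end{proof}

\section{Specialization maps and Hodge structures}\label{sec3}

We prove Theorem \ref{thm1.3} by combining the two criteria with two further facts: the triviality of the action of $\Gamma$ on first order deformations of $\MD$, and a lower bound for the monodromy of $W$.

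\subsection{First order deformations}

\begin{lem}\label{lem3.1}
The group $\Gamma$ acts trivially on $H^1(\MD,T_{\MD})$.
\end{lem}

\begin{proof}
Using the symplectic form, we may replace $T_{\MD}$ by $\Omega^1_{\MD}$. By Hausel--Pauly \cite{HP}, there is an open set $\Lambda^\circ\subset\Lambda$, with complement of codimension $n(n-n/p)(g-1)\geq2$, over which the Prym variety of the spectral curve is connected. The group $\Gamma$ acts on each fiber through this Prym variety. So it acts trivially on the sheaves $R^i\pi_*\BQ$ over $\Lambda^\circ$, as in the proof of \cite[Proposition 1.4]{dCMS2}.

Hence the variant part of the direct image of the constant Hodge module vanishes over $\Lambda^\circ$. The graded de Rham functor commutes with projective direct images \cite[2.3.7]{Saito}, so the variant part of $R\pi_*\Omega^1_{\MD}$ vanishes there too. Thus $\Gamma$ acts trivially on $H^1(\pi^{-1}(\Lambda^\circ),\Omega^1)$. Since $\pi$ is equidimensional, the complement of $\pi^{-1}(\Lambda^\circ)$ has codimension at least $2$, and $H^1(\MD,\Omega^1)$ injects into this group.
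\end{proof}

\subsection{Proof of Theorem \ref{thm1.3} (a).}
By (\ref{low}) and Proposition \ref{prop1.2} (a), we have $b_2(\MD)=1$ and
\[
\dim H^3(\MD,\BC)^\Gamma=2g,\qquad\dim H^{k_0}(\MD,\BC)_\kappa=2g-2
\]
for $\kappa$ of order $p$. By Lemma \ref{lem3.1}, Proposition \ref{prop2.3} applies. Surjectivity in degree $3$ forces $g$ to be even, and surjectivity in degree $k_0$ forces $g$ to be odd. \qed

\subsection{Monodromy}\label{sec3.3}
Let $B$ be a connected nonsingular variety, finite and \'etale over the moduli stack of pointed curves of genus $g$, over which the pointed covers $C_\gamma$ are defined in families. Then $\pi_1(B)$ has finite index in the mapping class group $\mathrm{Mod}_{g,1}$ and acts on $W$. Let $\fm$ be the Lie algebra of the Zariski closure of its image. By Deligne, $\fm$ is semisimple \cite{De1}, and
\begin{equation}\label{mono}
\fm\subset\mathrm{Lie}\,\MT(W)\quad\text{for very general } C
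\end{equation}
by \cite[Proposition 7.5]{De2}. The $W_\gamma$ are the Prym representations studied by Looijenga \cite{Looijenga}. The bounds which we need can be read off from Dehn twists.

\begin{lem}\label{lem3.2}
\leavevmode
\begin{enumerate}
\item[(a)] The algebra $\fm$ has $\mathfrak{sp}_{2g}(\BQ)$ as a factor, and its real rank is at least $g+2$.
\item[(b)] If $g=2$ and $\gamma$ has order $n$, the image of $\fm$ in $\mathfrak{gl}(W_\gamma)$ contains $\mathfrak{sl}_2(F)$, where $F=\BQ(\zeta_n+\zeta_n^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\gamma$ of order $m$, we identify $W_\gamma$ with $H_1(C,\CL_\gamma)$, where $\CL_\gamma$ is a rank one local system of $\BQ(\zeta_m)$-vector spaces defined by the cover. This space carries a nondegenerate skew-Hermitian intersection form. A simple closed curve $c$ along which $\CL_\gamma$ is trivial has a class $[c]\in W_\gamma$, well defined up to a root of unity. By the Picard--Lefschetz formula on $C_\gamma$, the logarithm of the Dehn twist along $c$ acts on $W_\gamma$ by
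\[
N_c(u)=\langle u,[c]\rangle\,[c].
\]
A power of the twist lies in $\pi_1(B)$, so $N_c$ lies in the image of $\fm$.

(a) Let $c$ separate $C$ into subsurfaces $C_1,C_2$ of positive genus. Then every $\CL_\gamma$ is trivial along $c$, and $N_c$ is a nilpotent element of $\fm$. If $\CL_\gamma$ is trivial on $C_1$ or on $C_2$, then $[c]=0$. Otherwise $[c]$ is nonzero in each $H_1(C_i,\CL_\gamma)$, because $H_2(C_i,c;\CL_\gamma)\simeq H^0(C_i,\CL_\gamma)=0$. By Mayer--Vietoris, the kernel of
\[
H_1(C_1,\CL_\gamma)\oplus H_1(C_2,\CL_\gamma)\to W_\gamma
\]
is spanned by $([c],-[c])$, so $[c]\neq0$ in $W_\gamma$. Thus $N_c$ is nonzero on $W_\gamma$ exactly when $\CL_\gamma$ is nontrivial on both sides of $c$.

For a given $c$, both cases occur among the elements of order $n$, and the mapping class group permutes these elements transitively. So if we fix $\gamma$ of order $n$, there are separating curves $c,c'$ such that $N_c$ is nonzero on $W_\gamma$, while $N_{c'}$ is zero on $W_\gamma$ but nonzero on $W$. Let $\fm_1\supset\fm_2$ be the kernels of the actions of $\fm$ on $W_1$ and on $W_1\oplus W_\gamma$. Then $\fm/\fm_1=\mathfrak{sp}_{2g}(\BQ)$ has real rank $g$. The semisimple algebras $\fm_1/\fm_2$ and $\fm_2$ contain the nonzero nilpotent elements $N_c$ and $N_{c'}$, so each has real rank at least $1$.

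(b) Choose a standard system of curves $a_1,b_1,a_2,b_2$ such that $\CL_\gamma$ has holonomy $\zeta=\zeta_n$ along $a_1$ and trivial holonomy along the others. The space $W_\gamma$ has dimension $2$ over $\BQ(\zeta)$, and we may normalize $\langle[a_2],[b_2]\rangle=1$. Hence $N_{a_2}$ and $N_{b_2}$ generate $\mathfrak{sl}_2(\BQ)$.

Let $b$ be a simple closed curve homologous to $b_2+a_1$ which meets $a_2$ once, and let $c$ be the boundary of a neighborhood of $a_2\cup b$. It represents the commutator of $a_2$ and $b$, so $[c]=(1-\zeta)[a_2]$ up to a root of unity. Therefore
\[
N_c=(2-\zeta-\zeta^{-1})\,N_{a_2}.
\]
Since $2-\zeta-\zeta^{-1}$ generates $F$, the three operators generate $\mathfrak{sl}_2(F)$ as a Lie algebra over $\BQ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1.3} (b).}
If $H^*(\MD,\BQ)\in\langle H\rangle$, then $W\in\langle H\rangle$ by Proposition \ref{prop1.2} (b). So $W$ has real rank at most $2$ by Proposition \ref{prop2.4} (a). This contradicts (\ref{mono}) and Lemma \ref{lem3.2} (a). \qed

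\subsection{Proof of Theorem \ref{thm1.3} (c).}
Suppose that $C$ is very general and $H^*(\MD,\BQ)\in\langle H_1,\dots,H_k\rangle$. Then Proposition \ref{prop2.4} (b) applies to every $W_\gamma$. By (\ref{mono}), the algebra $\mathrm{Lie}\,\MT(W_1)$ contains $\mathfrak{sp}_{2g}(\BQ)$, so $g=2$. For $\gamma$ of order $n$, Lemma \ref{lem3.2} (b) then shows that $\mathrm{Lie}\,\MT(W_\gamma)$ contains $\mathfrak{sl}_2(F)$. This algebra is $\BQ$-simple, and it has real rank $[F:\BQ]$ because $F$ is totally real. Hence $[F:\BQ]\leq2$, that is, $\varphi(n)\leq4$.

Conversely, let $C$ be any curve of genus $2$ and assume $\varphi(n)\leq4$. For an abelian surface $A$, the Hodge structure $H^1(A,\BQ)(-1)$ is a summand of the third cohomology of the generalized Kummer fourfold of $A$. By Proposition \ref{prop1.2} (b), it therefore suffices to write each $W_\gamma$ as a sum of first cohomology groups of abelian varieties of dimension at most $2$.

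Let $m$ be the order of $\gamma$. If $m\leq2$, then $\dim W_\gamma\leq4$ and there is nothing to prove. If $m\geq3$, then $\dim W_\gamma=2\varphi(m)\leq8$. The hyperelliptic involution acts as $-1$ on $H_1(C,\BZ)$. So it lifts to an involution $\iota$ of $C_\gamma$, fixing a point above a Weierstrass point, with $\iota s\iota=s^{-1}$ for a generator $s$ of $G$. The operator $s-s^{-1}$ is invertible on $W_\gamma$ and exchanges the two eigenspaces of $\iota$. These are therefore sub-Hodge structures of dimension $\varphi(m)\leq4$, as required. \qed

\section{Surjections of abstract algebras}\label{sec4}

\subsection{Overview}
We now drop all compatibility with Hodge structures, so the choice of $C$ plays no role. We first treat the known deformation types, then surjections which respect the mapping class group, and finally orbifolds.

\subsection{The known deformation types}
The next lemma uses the leading term argument of Li--Qin--Wang \cite{LQW} for Hilbert schemes. A closely related generation statement for generalized Kummer varieties is proved by Floccari--Fu \cite[Theorem 2.6]{FF}.

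\begin{lem}\label{lem4.1}
The cohomology algebra of a generalized Kummer variety has a system of homogeneous generators with at most $8$ generators in each odd degree.
\end{lem}

\begin{proof}
We may use complex coefficients. Let $A$ be an abelian surface and let $Z\subset A^N$ be the kernel of the sum map. By Fu--Tian--Vial \cite{FTV}, the cohomology algebra of the associated generalized Kummer variety is
\[
\Big(\bigoplus_{w\in\mathfrak S_N}H^*(Z^w)\cdot w\Big)^{\mathfrak S_N},
\]
where $w$ has degree $2\ell(w)$ and $\ell(w)$ is $N$ minus the number of cycles of $w$. The product of the summands of $w$ and $w'$ lies in the summand of $ww'$. If $\ell(ww')=\ell(w)+\ell(w')$, then $Z^{ww'}=Z^w\cap Z^{w'}$ and the product is given by restriction and cup product. Otherwise $\ell(ww')$ is smaller. It suffices to generate the associated graded algebra for $\ell$, in which the products of the second kind are zero.

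For $\alpha\in H^*(A)$ and $r\geq2$, put $O_r(\alpha)=\sum_\tau\pr_\tau^*\alpha\cdot\tau$, where $\tau$ runs over the $r$-cycles and $\pr_\tau$ is any coordinate moved by $\tau$. Put $O_1(\alpha)=\sum_i\pr_i^*\alpha$. Let $e$ divide $N$ and let $\chi$ be a character of $A[e]$. If all cycles $c$ of $w$ have length divisible by $e$, define a locally constant function on $Z^w$ by
\[
\epsilon_\chi(x)=\chi\Big(\sum_c\frac{|c|}{e}\,x_c\Big).
\]
These functions are compatible with restriction. Let $z_{e,\chi}$ be the sum of $\epsilon_\chi\cdot w$ over all $w$ whose cycles all have length $e$. We claim that the classes $O_r(\alpha)$ and $z_{e,\chi}$ generate. This proves the lemma, since $z_{e,\chi}$ has even degree, $O_r(\alpha)$ has degree $2r-2+\deg\alpha$, and $b_1(A)+b_3(A)=8$.

Fix $e$ and $\chi$. Consider a list $\mathbf a=((r_1,\alpha_1),\dots,(r_l,\alpha_l))$ with homogeneous $\alpha_i$ and with size $|\mathbf a|=\sum r_i\leq N/e$. Let $w$ have cycles $c_i$ of lengths $er_i$, and all other cycles of length $e$. Let $[\mathbf a]$ be the sum of the $\mathfrak S_N$-translates of $\epsilon_\chi\prod_i\pr_{c_i}^*\alpha_i\cdot w$. As $e,\chi,\mathbf a$ vary, these classes span the algebra. Indeed, if $e$ is the greatest common divisor of the cycle lengths of $w$, then the functions $\epsilon_\chi$ span $H^0(Z^w)$, and each component of $Z^w$ is a translate of an abelian subvariety of $A^N$.

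Expand $O_{r_1}(\alpha_1)\cdots O_{r_l}(\alpha_l)\,z_{e,\chi}$. A term is given by a permutation $w$ with cycles of length $e$ and by cycles $\tau_i$ of lengths $r_i$, where a $1$-cycle means an index. If the $\tau_i$ together meet $|\mathbf a|$ different cycles of $w$, the term is a translate of the class defining $[\mathbf a]$, and such terms exist. Every other term involves fewer than $|\mathbf a|$ cycles of $w$. So the product is a positive multiple of $[\mathbf a]$ plus a combination of classes $[\mathbf b]$ with $|\mathbf b|<|\mathbf a|$. The claim follows by induction on the size.
\end{proof}

\begin{prop}\label{prop4.2}
Let $M$ be a hyper-K\"ahler manifold of $K3^{[N]}$, generalized Kummer, OG6, or OG10 type. For all $g,n\geq2$, there is no surjection of graded algebras $H^*(M,\BQ)\to H^*(\MD,\BQ)$.
\end{prop}

\begin{proof}
We have $H^3(\MD,\BQ)\neq0$, while manifolds of $K3^{[N]}$, OG6, and OG10 type have no odd cohomology \cite{Gottsche, MRS, dCRS}. For Kummer type we count generators, as in \cite[Proposition 4.2]{dCMS2}. By Proposition \ref{prop1.2} (a), all decomposable classes in $H^{k_0}(\MD,\BQ)$ are $\Gamma$-invariant. So $H^*(\MD,\BQ)$ needs at least $(p^{2g}-1)(2g-2)\geq30$ generators in the odd degree $k_0$. Now apply Lemma \ref{lem4.1}.
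\end{proof}

\subsection{The mapping class group}
Up to isomorphism, $\MD$ depends on $L$ only through its degree $d$, so we may take $L=\CO_C(dx)$ for a point $x$. As $(C,x)$ varies, the groups $H^*(\MD,\BQ)$ form a local system; see \cite{dCM}. This gives an action of $\mathrm{Mod}_{g,1}$.

\begin{prop}\label{prop4.3}
Let $M$ be any hyper-K\"ahler manifold, and let $f:H^*(M,\BQ)\to H^*(\MD,\BQ)$ be a surjective linear map. The mapping classes which lift along $f$ to automorphisms of the graded algebra $H^*(M,\BQ)$ form a subgroup of infinite index.
\end{prop}

\begin{proof}
Let $\mathbf A$ be the algebraic group of automorphisms of the graded algebra $H^*(M,\BQ)$. We recall its structure from \cite{V2}. By the Fujiki relation it acts on $H^2$ by similitudes of $q$. An automorphism which is trivial on $H^2$ is trivial in top degree, and it commutes with the Lefschetz operators and their duals. By (L1) it preserves the Hodge decomposition, and hence the positive definite Hodge--Riemann form. So the kernel of the action of $\mathbf A(\BR)$ on $H^2$ is compact. Since $q$ has signature $(3,b_2(M)-3)$, every semisimple subalgebra of $\mathrm{Lie}\,\mathbf A$ has real rank at most $3$.

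Over a dense open subset of the variety $B$ of Section \ref{sec3.3}, both $H^*(\MD,\BQ)$ and $W$ are polarizable variations of Hodge structure. At a very general point, the embeddings of Proposition \ref{prop1.2} (b) are therefore equivariant for a subgroup of finite index in $\pi_1(B)$ \cite[Proposition 7.5]{De2}. If a subgroup of finite index lifted along $f$, then $\fm$ would be a quotient of a subalgebra of $\mathrm{Lie}\,\mathbf A$. By Levi's theorem it would embed in $\mathrm{Lie}\,\mathbf A$. But $\fm$ has real rank at least $g+2\geq4$ by Lemma \ref{lem3.2} (a).
\end{proof}

\subsection{Symplectic orbifolds}
A \emph{primitive symplectic orbifold} is a compact K\"ahler variety with quotient singularities and $b_1=0$, such that the holomorphic $2$-forms on its smooth locus are spanned by a symplectic form. Its rational cohomology satisfies Poincar\'e duality, Hard Lefschetz, the Hodge--Riemann relations, and the Fujiki relation. The last result shows that these properties alone cannot give a negative answer to Question \ref{Q}.

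\begin{prop}\label{prop4.4}
Let $R$ be a finite-dimensional graded-commutative $\BQ$-algebra in nonnegative degrees with $R^0=\BQ$, $R^1=0$, and $\dim R^2\leq6$; for example $R=H^*(\MD,\BQ)$. Then $R$ is a quotient of the cohomology algebra of a projective primitive symplectic orbifold.
\end{prop}

\begin{proof}
Let $A$ be an abelian surface and $l$ an odd prime. The affine group $D=\BF_l\rtimes\BF_l^\times$ permutes the factors of $A^l$ and preserves the kernel $Z$ of the sum map. We have $H^1(Z,\BQ)=H^1(A,\BQ)\otimes U$, where $U$ is the absolutely irreducible orthogonal representation of $D$ of dimension $l-1$. Hence $Y=Z/D$ has $H^1(Y,\BQ)=0$ and $H^2(Y,\BQ)\simeq H^2(A,\BQ)$, and its $2$-form is symplectic.

Since $D$ acts simply transitively on ordered pairs of distinct elements of $\BF_l$, the representation $(U\otimes U)\oplus U$ is the regular one. So for every representation $V$ of $D$,
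\[
\dim\,(U\otimes U\otimes V)^D=\dim V-\dim\,(U\otimes V)^D\geq\frac{l-2}{l-1}\dim V.
\]
For $k\geq3$, the space $H^k(Z,\BQ)=\wedge^k(U^{\oplus4})$ contains $U\otimes U\otimes\wedge^{k-2}(U^{\oplus2})$. Hence $b_k(Y)$ tends to infinity with $l$. Choose $l$ such that $b_k(Y)\geq\dim R^k$ for all $k$. Then the free graded-commutative algebra $\Phi$ on $H^{>0}(Y,\BQ)$ surjects onto $R$.

Choose $N\geq 2$ with $R^{>N}=0$. The symmetric product $\mathrm{Sym}^NY$ is a primitive symplectic orbifold, since it has the same $H^1$ and $H^2$ as $Y$. The map $\Phi\to H^*(\mathrm{Sym}^NY,\BQ)$ given by $\alpha\mapsto\sum_i\pr_i^*\alpha$ is an isomorphism in degrees at most $N$. Indeed, it sends a product of $j\leq N$ generators to the corresponding symmetrized tensor plus tensors with fewer than $j$ nontrivial factors. Therefore $H^*(\mathrm{Sym}^NY,\BQ)$ surjects onto $\Phi/\Phi^{>N}$, and hence onto $R$.
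\end{proof}

\end{document}
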